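\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\tom{\tilde\omega}
\def\one{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The radius of meromorphy for Lozi maps]{Kneading determinants and the radius of meromorphy of zeta functions of Lozi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Artin--Mazur zeta function $\zeta$ of the Lozi map $L_{a,b}$, for $\sqrt2<a<2$ and small $b\neq0$. At $b=0$ the Milnor--Thurston theorem makes $\zeta$ meromorphic in the unit disc. We prove:
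\begin{enumerate}
\item For generic $(a,b)$ the function $\zeta$ is not meromorphic in the unit disc, so it is not given by a kneading determinant that converges there;
\item Off countably many curves, $1/\zeta$ is holomorphic in a disc whose radius tends to $1$ as $b\to0$;
\item For generic $(a,b)$ the radius of meromorphy $R$ satisfies $1-R\asymp 1/\log(1/|b|)$.
\end{enumerate}
The obstruction comes from a discrepancy estimate for the bifurcation curves of periodic orbits, which cross one another in exponentially many directions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lozi maps}
The maps $L_{a,b}(x,y)=(1+y-a|x|,\,bx)$ were proposed by R.~Lozi in 1978 as a piecewise affine model of the H\'enon family \cite{Lo}. Two years later M.~Misiurewicz proved that they have strange attractors for an open set of parameters, which accumulates on the segment $\sqrt2<a<2$, $b=0$ \cite{M}. Orbits of $L_{a,b}$ correspond to solutions of
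\begin{equation}\label{eq:lozi}
x_{i+1}=1-a|x_i|+bx_{i-1},
\end{equation}
and for $b=0$ this is the tent map of slope $a$. Let $N_n=N_n(a,b)$ be the number of $n$-periodic solutions. In the parameter range considered here $N_n\le2^n$. The \emph{Artin--Mazur zeta function} is
$$\zeta(z)=\exp\sum_{n\ge1}\frac{N_n}{n}z^n .$$
Its \emph{radius of meromorphy} $R(a,b)$ is the radius of the largest disc centered at $0$ to which it extends meromorphically. This number measures how accurately $N_n$ can be described by finitely many exponentials.

\subsection{Zeta functions in dimension 1}
A central theorem of Milnor and Thurston \cite{MT} computes $\zeta$ from the itinerary of the turning point. For a tent map whose turning point is not periodic it reads $1/\zeta(z)=(1-z)D(z)$, where the \emph{kneading determinant} $D$ is a power series with coefficients $\pm1$. Thus $\zeta$ is meromorphic in the unit disc. Hofbauer and Keller \cite{HK} and Baladi and Keller \cite{BK} extended the meromorphy to weighted zeta functions of piecewise monotone maps. Dahlqvist \cite{Da} observed that the unit circle is a natural boundary for almost every tent map.

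\subsection{The continuation problem in dimension 2}
Much of kneading theory has been carried over to the Lozi family. Ishii \cite{I} described the admissible itineraries by a pruning front, Ishii and Sands \cite{IS} proved monotonicity near $b=0$, and Misiurewicz and \v Stimac \cite{MS} described the itineraries by countably many kneading sequences. The determinant has had no counterpart. This leaves the following problem.

\medskip\noindent
{\bf Problem.} {\it Is the zeta function of a Lozi map meromorphic in the unit disc? If not, how far can it be continued?}
\medskip

Several results are close to it. Baillif \cite{Ba} and Baillif and Baladi \cite{BB} constructed kneading operators in higher dimensions, for weighted Lefschetz zeta functions of smooth maps. Buzzi continued zeta functions meromorphically for subshifts and puzzles of quasi-finite type \cite{Bu1,Bu3}, and he listed the corresponding statement for piecewise affine surface homeomorphisms among the questions left open in \cite[Section 1.3]{Bu2}. Recently Liao and Tong \cite{LT} proved that, for a $C^\infty$ surface diffeomorphism of positive entropy, the zeta function of the orbits with exponents bounded away from zero extends to some disc larger than its disc of convergence. These results neither cover the Lozi maps nor give an obstruction to continuation. For smooth maps, superexponential growth of $N_n$ is such an obstruction \cite{Ka}, but it cannot occur here. On the numerical side, D'Alessandro, Grassberger, Isola and Politi \cite{DGIP} found exponentially many irreducible forbidden words for the H\'enon map, in contrast with unimodal maps.

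\subsection{Statement of results}
We answer the first question in the negative, and for generic parameters with small Jacobian we answer the second up to a bounded factor in $1-R$. Fix a compact interval $I\subset(\sqrt2,2)$ and $\eps>0$. For $b_0>0$ put
$$\P=\{(a,b):a\in I,\ 0<|b|<b_0\},\qquad \eta=\eta(a,b)=\frac{\log a}{\log(1/|b|)} .$$
The statements below hold when $b_0$ is small enough in terms of $I$ and $\eps$.

\subsubsection{The obstruction}
Our main result excludes poles, and also much worse singularities.

\begin{theorem}\label{thm:no}
For a residual set of $(a,b)\in\P$, the function $\zeta'/\zeta$ has no holomorphic extension to a set of the form
$$\{z:|z|<a^{-(1/4-\eps)\eta}\}\setminus K,$$
where $K$ is relatively closed and has logarithmic capacity zero. In particular $R(a,b)\le a^{-(1/4-\eps)\eta}$.
\end{theorem}

So for these maps $\zeta$ is not a quotient of power series convergent in the unit disc. No formula of Milnor--Thurston type, with coefficients of subexponential growth, can hold for them, although they come arbitrarily close to the tent maps.

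\subsubsection{The continuation}
Call $(a,b)$ \emph{regular} if no periodic point of $L_{a,b}$ lies on the $y$-axis. The other parameters in $\P$ form a meagre set, which meets each line $b=\mathrm{const}$ in a countable set; see Lemma \ref{lem:mono}. The next theorem answers Buzzi's question for these Lozi maps.

\begin{theorem}\label{thm:yes}
For every regular $(a,b)\in\P$, the function $1/\zeta$ extends holomorphically to the disc $|z|<a^{-(2+\eps)\eta}$.
\end{theorem}

Together the two theorems give the order of the radius of meromorphy, and of the error in counting periodic points.

\begin{cor}\label{cor:main}
For a residual set of $(a,b)\in\P$,
$$\Big(\frac14-\eps\Big)\frac{(\log a)^2}{\log(1/|b|)}\le\log\frac1{R(a,b)}\le(2+\eps)\frac{(\log a)^2}{\log(1/|b|)} .$$
Moreover, $N_n=\lambda_1^n+\dots+\lambda_s^n+O(a^{(2+\eps)\eta n})$ for suitable complex numbers $\lambda_i$, but no linear recurrence sequence approximates $N_n$ with error $O(a^{(1/4-\eps)\eta n})$.
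\end{cor}

We do not determine the exact constant, and Theorem \ref{thm:no} concerns Baire category and not Lebesgue measure; see Section \ref{sec:henon}.

\subsubsection{The method}
A periodic orbit is born when it touches the $y$-axis, and this happens along a curve in the parameter plane. The slope of that curve records the symbols that precede the touching point. In dimension 1 those symbols have no effect. For $b\ne0$ they do, and the curves of period $n$ run in exponentially many directions. We construct and separate such curves in Sections \ref{sec:hom} and \ref{sec:curves}. In Section \ref{sec:disc} we show that they force exponentially large fluctuations of any suitable linear combination of the $N_m$. This uses an almost orthogonal test function, in the manner of Roth's work on irregularities of distribution \cite{Ro}. In Section \ref{sec:no} we show that a continuation of $\zeta$ would make one such combination small. Section \ref{sec:yes} proves Theorem \ref{thm:yes} by counting forbidden words and applying the cluster method of Goulden and Jackson \cite{GJ}.

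\section{Preliminaries}\label{sec:prelim}

Fix a compact interval $I'\subset(\sqrt2,2)$ that contains $I$ in its interior. The letter $C$ denotes constants that depend only on $I$ and $I'$. We take $b_0$ so small that all values $a\pm C|b|$ used below lie in $I'$. As $b_0\to0$ we have $\eta\to0$ and $|b|/\eta^2\to0$, uniformly on $\P$. A term $O(\eta^2n)$ in an exponent has an absolute implied constant and is asserted for large $n$. The threshold for $n$ may depend on all previous choices.

\subsection{Formal orbits}
The constructions in this subsection are a version of those in \cite{I}. Let $\sigma$ be the shift on $\{-1,+1\}^{\Z}$. For a sequence $\om$ and a parameter $p=(a,b)$ consider
\begin{equation}\label{eq:formal}
x_{i+1}+a\om_ix_i-bx_{i-1}=1 .
\end{equation}
For complex $p$ with $|a|>1.4$ and $|b|<0.1$, the map $(x_i)\mapsto(\om_i(1-x_{i+1}+bx_{i-1})/a)$ contracts $\ell^\infty$ by a factor less than $0.8$. Hence \eqref{eq:formal} has a unique bounded solution $x(\om;p)$. Likewise, there is a unique bounded sequence $\xi(\om;p)$ with $\xi_0=0$ that solves \eqref{eq:formal} for all $i\ne0$. Its positive half depends only on $\om_1,\om_2,\dots$, and its negative half only on $\om_{-1},\om_{-2},\dots$.

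Both sequences are holomorphic in $p$ and bounded by $4$. Changing $\om$ outside $[i-m,i+m]$ changes $x_i$ and $\xi_i$ by at most $8\cdot0.8^m$. By Cauchy's estimates, their derivatives in $p$ are bounded and continuous in $(\om,p)$ for $a\in I'$, $|b|\le b_0$. Put
$$F(\om;p)=1+b\xi_{-1}-\xi_1,\qquad \mu(\om;p)=\inf_{i\in\Z}F(\sigma^i\om;p).$$
The difference $x-\xi$ solves the homogeneous equation for $i\ne0$. So $|x_i-\xi_i|\le|x_0|$ for all $i$, and \eqref{eq:formal} at $i=0$ gives $|F-a\om_0x_0|\le1.1|x_0|$. Therefore, for real parameters,
\begin{equation}\label{eq:sign}
F(\sigma^i\om;p)=d_i\,\om_ix_i(\om;p)\quad\text{with }1/4\le d_i\le4 .
\end{equation}

We call $\om$ \emph{admissible} at $p$ if $\mu(\om;p)\ge0$, and we write $\Sigma_p$ for the set of such sequences. By \eqref{eq:sign}, $\om$ is admissible exactly when it is a sequence of signs of a bounded solution of \eqref{eq:lozi}, where $0$ may have either sign. That solution is $x(\om;p)$. If no $n$-periodic $\om$ has $\mu(\om;p)=0$, then $N_n(p)$ is the number of $n$-periodic sequences in $\Sigma_p$.

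For two sequences $\om,\tom$ write $\tilde\xi=\xi(\tom;p)$ and
$$\Delta^+=\xi_1-\tilde\xi_1,\qquad\Delta^-=b(\xi_{-1}-\tilde\xi_{-1}),$$
so that $F(\om;p)-F(\tom;p)=\Delta^--\Delta^+$.

\begin{lem}\label{lem:factor}
If $\om_i=\tom_i$ for $-j<i<0$ and for $0<i<k$, then
$$\Delta^+=\frac{\xi_k-\tilde\xi_k}{\rho_1\cdots\rho_{k-1}},\qquad \Delta^-=\frac{b^j(\xi_{-j}-\tilde\xi_{-j})}{\rho^-_1\cdots\rho^-_{j-1}} .$$
Each factor $\rho$ in the denominators is holomorphic in $p$ and satisfies $\big||\rho|-|a|\big|\le|b|$.
\end{lem}
\begin{proof}
Put $\rho_1=-a\om_1$ and $\rho_i=-a\om_i+b/\rho_{i-1}$. By induction $|\rho_i|>1$, which gives the stated bound. Any solution of $e_{i+1}=-a\om_ie_i+be_{i-1}$ with $e_0=0$ satisfies $e_{i+1}=\rho_ie_i$. Apply this to $e_i=\xi_i-\tilde\xi_i$. The sequence $e_i=b^i(\xi_{-i}-\tilde\xi_{-i})$ satisfies the same recursion with $-\om_{-i}$ in place of $\om_i$.
\end{proof}

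\subsection{Monotonicity}
Monotonicity of the Lozi family near $b=0$ is due to Ishii and Sands \cite{IS}. We need a quantitative form, and include the proof.

\begin{lem}\label{lem:trans}
There is $\tau\in(0,1)$ such that $\partial_aF(\om;a,b)\ge\tau$ whenever $a\in I'$, $|b|\le\tau$, $\mu(\om;a,b)\ge-\tau$ and $F(\om;a,b)\le\tau$.
\end{lem}
\begin{proof}
By compactness it suffices to show that $\partial_aF>0$ when $b=0$, $\om$ is admissible and $F=0$. Then $\xi=x$ is an orbit of the tent map with $x_0=0$, $x_1=1$, $x_2=1-a$, and $|x_j|\le1$ for $j\ge0$. Differentiating \eqref{eq:formal} gives $\partial_a\xi_i=-\om_i(|x_i|+\partial_a\xi_{i+1})/a$ for $i\geq1$. Hence
$$\partial_aF=-\sum_{j\ge1}|x_j|\prod_{i=1}^j\frac{-\om_i}{a}\ge\frac{2-1/a}{a}-\sum_{j\ge3}\frac{|x_j|}{a^j}.$$
For $t=|x_j|\in[0,1]$ we have $|x_j|+|x_{j+1}|/a=t+|1/a-t|\le2-1/a$. Summing in pairs bounds the last series by $(2-1/a)/(a(a^2-1))$. As $a^2>2$, the derivative is positive.
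\end{proof}

\begin{lem}\label{lem:mono}
There is a constant $C_1$ such that the following hold for parameters in $I'\times(-b_0,b_0)$.
\begin{enumerate}[$(1)$]
\item If $\mu(\om;a,b)>-\tau$ and $a'\ge a$, then
$$\mu(\om;a',b)\ge\min\{\tau,\ \mu(\om;a,b)+\tau(a'-a)\}.$$
\item If $\om\in\Sigma_{(a,b)}$ and $|b'-b|\le s\le2b_0$, then $\mu(\om;a+C_1s,b')\ge s$.
\end{enumerate}
In particular, for each periodic $\om$ the closed set $\{\mu(\om;\cdot)=0\}$ meets each line $b=\mathrm{const}$ at most once.
\end{lem}
\begin{proof}
The function $\mu(\om;\cdot)$ is $C$-Lipschitz. Suppose that it is differentiable in $a$ at a point where $|\mu|<\tau$. The infimum that defines $\mu$ is attained by some $\tom$ in the orbit closure of $\om$, and $F(\tom;\cdot)\ge\mu(\om;\cdot)$ everywhere. Thus $\partial_a\mu=\partial_aF(\tom;\cdot)\ge\tau$ at that point, by Lemma \ref{lem:trans}. This proves (1). For (2), note that $\mu(\om;a,b')\ge-Cs$ and take $C_1=(C+1)/\tau$.
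\end{proof}

\subsection{Counting words}
\begin{lem}\label{lem:count}
Let $0<|b|<b_0$ and let $a$ lie within distance $b_0$ of $I$.
\begin{enumerate}[$(1)$]
\item The number of words of length $m$ in $\Sigma_{(a,b)}$ is $O((a+C_1|b|)^m)$.
\item For large $m$ there are at least $(a-2C_1|b|)^m$ words $v$ of length $m$ such that $\mu({+^\infty}v{+^\infty};a,b)\ge|b|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $s=a+C_1|b|$. By Lemma \ref{lem:mono}(2) and \eqref{eq:sign}, each admissible sequence codes an orbit of the tent map of slope $s$ that stays at distance at least $|b|/4$ from $0$. Two such orbits with different symbols in $[0,m)$ start at least $|b|s^{-m}/2$ apart.

(2) Let $T$ be the tent map of slope $s=a-C_1|b|>\sqrt2$, and let $X$ be its positive fixed point. If $J\subset[1-s,1]$ is an interval and $X\notin T(J)$, then at most one of $J$ and $T(J)$ contains $0$, so $|T^2(J)|\ge s^2|J|/2$. Hence every such interval $J$ covers $X$ within $O(1+|\log|J||)$ iterates.

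On $[0,1]$ the map $T^m$ has variation $s^m$, and it has at most $s^{m+o(m)}$ laps by the Misiurewicz--Szlenk formula \cite{MSz}. The laps whose images have length at least $e^{-o(m)}$ therefore carry half of the variation, and there are at least $s^m/4$ of them. They have distinct itineraries of length $m$, and each contains a point that reaches $X$ in $m+o(m)$ steps. Every point of $[0,1]$ has a backward orbit in $[0,1]$. So there are $s^m/4$ words $v$ of length $m+o(m)$ with ${+^\infty}v{+^\infty}\in\Sigma_{(s,0)}$. Pad them with the symbol $+$ to obtain any prescribed large length, and apply Lemma \ref{lem:mono}(2).
\end{proof}

\section{Critical homoclinic orbits}\label{sec:hom}

In this section we find a dense set of parameters at which a homoclinic orbit meets the $y$-axis exactly once.

\begin{prop}\label{prop:hom}
Let $|b|<b_0$. In every open interval $A_0\subset I$ there is a point $a$ with the following property. Some sequence $\om^*$, equal to $+$ for $i\le0$ and for all large $i$, satisfies
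$$F(\om^*;a,b)=0,\qquad\inf_{i\ne0}F(\sigma^i\om^*;a,b)>0.$$
\end{prop}
\begin{proof}
Let $X=1/(1+a-b)$, and let $\nu_u,\nu_s$ be the roots of $\nu^2+a\nu-b$, with $|\nu_u|>1$ and $|\nu_s|\le|b|$. Put $y_i(a)=X(1-\nu_u^i)$ for $i\le0$, and continue this sequence forward by \eqref{eq:lozi}. Then $y_0=0$, and the $y_i$ with $i<0$ are positive and bounded away from $0$. Since $\max I<2$ and $b_0$ is small, induction gives $|y_i|\le1+2|b|$ for all $i$. So if $\om$ is a sequence of signs of $y(a)$, with $\om_0=+$, then $\om$ is admissible, $F(\om;a,b)=0$ and $\xi(\om;a,b)=y(a)$.

A \emph{$k$-piece} is a component of $\{a\in A_0:y_1(a)\cdots y_k(a)\ne0\}$. On a $k$-piece, $y_{k+1}$ agrees with a function that is analytic on $(1.4,\infty)$ and asymptotic to $\pm a^k$ at infinity. By induction there are finitely many $k$-pieces, and they cover all but finitely many points of $A_0$.

Let $a$ and $a'$ lie in the same $k$-piece, and let $\om$ be a sequence of signs of $y(a)$. The differences $y_i(a')-\xi_i(\om;a',b)$ solve the homogeneous equation for $1\le i\le k$. They equal $0$ at $i=0$ and $F(\om;a',b)$ at $i=1$. As in Lemma \ref{lem:factor},
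$$y_{k+1}(a')-\xi_{k+1}(\om;a',b)=F(\om;a',b)\,\rho_1\cdots\rho_k .$$
Differentiate at $a'=a$ and use Lemma \ref{lem:trans}. With $t=\min I-b_0>\sqrt2$ we get $|y_{k+1}'(a)|\ge\tau t^k-C$. So for large $k$ the function $y_{k+1}$ is strictly monotone on every $k$-piece. Each $k$-piece then has length $O(t^{-k})$ and contains at most two $(k+1)$-pieces.

If for all large $k$ every $k$-piece contained at most two $(k+2)$-pieces, then the total length of the $k$-pieces would be $O(2^{k/2}t^{-k})$. This tends to $0$, which is impossible. Hence there is a $(k+1)$-piece $J$ such that $y_{k+1}$ vanishes at an endpoint of $J$ and $y_{k+2}$ vanishes inside $J$. The function
$$y_{k+2}-X-\nu_s(y_{k+1}-X)$$
equals $1-X+O(b)$ at the first point and $-X+O(b)$ at the second, so it vanishes at some $a\in J$. For this $a$ we have $y_{k+1+i}=X+\nu_s^i(y_{k+1}-X)$ for all $i\ge0$. Thus $y_i>0$ for $i\ge k+2$ and $\inf_{i\ne0}|y_i|>0$. The signs of $y(a)$ give $\om^*$.
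\end{proof}

\section{Bifurcation curves}\label{sec:curves}

Fix an open set $U\subset\P$. Choose an interior point $p^*=(\lambda,b^*)$ of $U$ and a sequence $\om^*$ as in Proposition \ref{prop:hom}. In this section $\eta=\eta(p^*)$, so that $|b^*|=\lambda^{-1/\eta}$. For a small $\alpha\le|b^*|^2$, to be chosen below, let
$$A=[\lambda-\alpha,\lambda+\alpha],\qquad B=[b^*-\alpha^2,b^*+\alpha^2],\qquad A\times B\subset U.$$

\subsection{All curves}
Let $\A_m$ be the set of $m$-periodic sequences that are admissible at some point of $A\times B$. By Lemma \ref{lem:mono}, they are admissible at $(\lambda+|b^*|,b)$ for every $b\in B$. By Lemma \ref{lem:count}(1),
\begin{equation}\label{eq:Am}
\#\A_m\le\lambda^{m+O(\eta^2m)} ,
\end{equation}
and the same bound holds for the number of words of length $m$ in $\bigcup_n\A_n$. For $\om\in\A_m$ and $b\in B$ define
$$\gamma_\om(b)=\min\{a\in I':\mu(\om;a,b)\ge0\}.$$

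\begin{lem}\label{lem:curves}
The functions $\gamma_\om$ are $C$-Lipschitz, and $\Var_B\gamma_\om'\le C$. Off their graphs,
\begin{equation}\label{eq:Nm}
N_m(a,b)=\sum_{\om\in\A_m}\one_{\{a>\gamma_\om(b)\}},\qquad(a,b)\in A\times B.
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{eq:Nm} and the Lipschitz bound follow from Lemma \ref{lem:mono}. Let $b_1\in B$. If $\gamma_\om(b_1)>\min I'$, then $F(\sigma^i\om;\gamma_\om(b_1),b_1)=0$ for some $i$. By Lemma \ref{lem:trans}, near this point the zero set of $F(\sigma^i\om;\cdot)$ is the graph of a function $g(b)$ with $|g''|\le C$. Moreover $g\le\gamma_\om$ near $b_1$, with equality at $b_1$. If $\gamma_\om(b_1)=\min I'$, the constant function has the same properties. It follows that $\gamma_\om(b)+Cb^2$ is convex. Together with the Lipschitz bound, this bounds the variation of $\gamma_\om'$.
\end{proof}

\subsection{A separated family}
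Let $\delta>0$ be given by
$$16\delta=\min\Big\{|b^*|,\ \inf_{i\ne0}F(\sigma^i\om^*;p^*)\Big\}.$$
Take $\alpha$ small, and then a large integer $n_1\ge1/\delta$. For large $n$ let $\C_n$ consist of the $n$-periodic sequences that agree with $\om^*$ on $[-n_1,n_1]$ and carry on $(n_1,n-n_1)$ one of the words from Lemma \ref{lem:count}(2) for the parameter $p^*$.

Let $\om\in\C_n$. Around each position, $\om$ agrees with a shift of $\om^*$ or of ${+^\infty}v{+^\infty}$ on a window of radius $n_1/3$. Hence, for suitable $\alpha$ and $n_1$, everywhere on $A\times B$ we have
$$|F(\om;p)-F(\om^*;p)|\le\alpha^2,\qquad F(\sigma^i\om;p)\ge8\delta\quad(i\notin n\Z).$$
In particular $|F(\om;p)|\le C\alpha$ on $A\times B$, and $|F(\om;\lambda,b)|\le C\alpha^2$ for $b\in B$. Lemma \ref{lem:trans} gives $\partial_aF(\om;\cdot)\ge\tau$ on $A\times B$. Therefore $\C_n\subset\A_n$, and for $\om\in\C_n$ the graph of $\gamma_\om$ is the zero set of $F(\om;\cdot)$ in $A\times B$. This function takes values in the middle half of $A$ and satisfies $|\gamma_\om'|,|\gamma_\om''|\le C$. Using \eqref{eq:sign} and $|x_i-\xi_i|\le|x_0|$, we also obtain
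\begin{equation}\label{eq:margin}
\om_i\xi_i(\om;p)\ge\delta\quad(i\notin n\Z,\ p\in A\times B),\qquad\#\C_n=\lambda^{n+O(\eta^2n)} .
\end{equation}

We may assume that $\eps<1/100$. Set
\begin{equation}\label{eq:scales}
H=\lambda^{-n+(1/2-2\eps)\eta n},\qquad\theta=\lambda^{-(1/2-\eps)n},\qquad M=2^{2\eta n}.
\end{equation}
A member $\gamma$ of an indexed family of curves is \emph{crowded at $b$} if another member $\tilde\gamma$ satisfies
\begin{equation}\label{eq:crowded}
|\gamma(b)-\tilde\gamma(b)|\le2H,\qquad|\gamma'(b)-\tilde\gamma'(b)|\le3\theta .
\end{equation}

\begin{prop}\label{prop:sep}
For large $n$ the family $(\gamma_\om)_{\om\in\C_n}$ has the following properties.
\begin{enumerate}[$(1)$]
\item For each $b\in B$, at most $M$ of the values $\gamma_\om(b)$ lie in any interval of length $4H$.
\item Each member is crowded on a set of measure at most $\lambda^{-\eps\eta n/2}$.
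\end{enumerate}
\end{prop}
\begin{proof}
Take distinct $\om,\tom\in\C_n$. Let $k,j\ge1$ be least with $\om_k\ne\tom_k$ and $\om_{-j}\ne\tom_{-j}$. Then $j,k>n_1$, and $j+k\le n$ by periodicity. By \eqref{eq:margin}, the numbers $|\xi_k-\tilde\xi_k|$ and $|\xi_{-j}-\tilde\xi_{-j}|$ lie in $[2\delta,8]$. So Lemma \ref{lem:factor} gives, throughout $A\times B$,
\begin{equation}\label{eq:sizes}
|\Delta^+|=\lambda^{-k+O(\eta^2n)},\qquad|\Delta^-|=\lambda^{-j(1+1/\eta)+O(\eta^2n)} .
\end{equation}
From now on we evaluate $\Delta^\pm$ at $(\gamma_\om(b),b)$. Put
$$f(b)=F(\tom;\gamma_\om(b),b)=\Delta^+-\Delta^- .$$
Since $F(\tom;\gamma_{\tom}(b),b)=0$, there is a constant $C_2$ such that
$$|f|\le C_2|\gamma_\om-\gamma_{\tom}|,\qquad|f'|\le C_2\big(|\gamma_\om-\gamma_{\tom}|+|\gamma_\om'-\gamma_{\tom}'|\big).$$
Let $E=\{b\in B:|f(b)|\le4C_2H\}$. We claim that
\begin{equation}\label{eq:big}
|\Delta^-|\ge8C_2H\quad\text{on }E.
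\end{equation}
Otherwise both $|\Delta^\pm|$ are at most $12C_2H$ at some point. By \eqref{eq:sizes} this gives $k\ge n-\eta n/2-O(\eta^2n)$ and $j\ge\eta n-O(\eta^2n)$, which contradicts $j+k\le n$.

If the two curves come within $4H$ of each other, then $E\ne\emptyset$, and \eqref{eq:sizes} and \eqref{eq:big} give $j\le2\eta n$. Thus the curves counted in (1) are distinguished by their symbols in $[-2\eta n,-1]$. This proves (1).

On $E$ we have $\frac12|\Delta^-|\le|\Delta^+|\le\frac32|\Delta^-|$. Also $|\Delta^+|\le8\cdot1.3^{1-k}$ and $|\Delta^-|\ge2\delta(|b|/3)^j$, while $j>1/\delta$. So $k\le Cj\log(1/|b|)$ if $E\neq\emptyset$. By Lemma \ref{lem:factor} and Cauchy's estimates, the logarithmic derivatives along the curve satisfy
$$\Big|\frac{(\Delta^-)'}{\Delta^-}-\frac jb\Big|\le C\Big(j+\frac1\delta\Big),\qquad\Big|\frac{(\Delta^+)'}{\Delta^+}\Big|\le C\Big(k+\frac1\delta\Big).$$
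Consequently, on $E$,
$$\Big|f'+\frac jb\Delta^-\Big|\le Cj\log(1/|b|)\,|\Delta^-| .$$
For small $b_0$ this shows that $|f'|\ge|\Delta^-|$ on $E$, and that $f'$ has there the sign of $-\Delta^-/b$. That sign is constant on $B$. Hence $E$ is an interval, and by \eqref{eq:sizes} its length is at most $H\lambda^{k+O(\eta^2n)}$.

If $\gamma_\om$ and $\gamma_{\tom}$ satisfy \eqref{eq:crowded} at $b$, then $b\in E$ and $|\Delta^-|\le|f'|\le C\theta$. By \eqref{eq:sizes},
$$j\ge(1/2-\eps)\eta n-O(\eta^2n).$$
For given $\om,j,k$, the sequence $\tom$ is determined by its word on $[k,n-j]$, so there are at most $\lambda^{n-j-k+O(\eta^2n)}$ choices. Summing the lengths of the intervals $E$ over $\tom$, $j$ and $k$, we get at most
$$n^2H\lambda^{n-(1/2-\eps)\eta n+O(\eta^2n)}=\lambda^{-\eps\eta n+O(\eta^2n)} .$$
This proves (2), as $\eta$ is small compared with $\eps$.
\end{proof}

\section{The discrepancy of a family of curves}\label{sec:disc}

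This section involves no dynamics. Fix compact intervals $A,B$ and a constant $C_0$. All other data depend on an index $n\to\infty$, and implied constants depend only on $A,B,C_0$.

Let $\A$ and $\B$ be finite indexed families of Lipschitz functions $\gamma:B\to\R$ with $\Var_B\gamma'\le C_0$. Give the members of $\A$ the weight $c_\gamma=1$, and the members of $\B$ arbitrary complex weights $c_\gamma$. Put
$$D(a,b)=\sum_{\gamma\in\A\sqcup\B}c_\gamma\one_{\{a>\gamma(b)\}},\qquad W=\sum_{\gamma\in\A\sqcup\B}|c_\gamma| .$$
Let $\C\subset\A$ be a nonempty subfamily of $C^2$ functions with $|\gamma''|\le C_0$ and with values in the middle half of $A$. Let $0<h\le H$, $0<\theta\le1$ and $M\ge1$. Crowding is defined by \eqref{eq:crowded} and refers to the family $\C$.

\begin{prop}\label{prop:disc}
Suppose that:
\begin{enumerate}[$(a)$]
\item for each $b$, at most $M$ of the values $\gamma(b)$, $\gamma\in\C$, lie in any interval of length $4H$;
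\item each $\gamma\in\C$ is crowded on a set of measure $o(1)$, uniformly in $\gamma$;
\item the numbers $\#\B$, $Wh/H$ and $WM^3H^2/(h\theta^2)$ are $o(\#\C)$.
\end{enumerate}
Then $\|D\|_{L^\infty(A\times B)}\ge c\,(h\,\#\C)^{1/2}$ for large $n$, where $c>0$ depends only on $A$.
\end{prop}
\begin{proof}
Put $\beta=MH/\theta$. As $W\ge\#\C$, assumption (c) gives $h=o(H)$, $\beta=o(\theta)$ and $\beta^2=o(h)$. In particular $H\to0$.

\smallskip
{\bf (1) The choice of a strip.} Choose an interval $B_1\subset B$ of length $\beta$ uniformly at random. By (b) and Markov's inequality, there is a choice for which only $o(\#\C)$ members of $\C$ are crowded at an endpoint of $B_1$, and
\begin{equation}\label{eq:var}
\sum_\gamma|c_\gamma|\Var_{B_1}\gamma'=O(\beta W).
\end{equation}
Let $\bar\gamma$ be the affine function that agrees with $\gamma$ at the endpoints of $B_1$. Then $|\gamma-\bar\gamma|\le\beta\Var_{B_1}\gamma'$ on $B_1$. For $\gamma\in\C$ we have $|\gamma-\bar\gamma|\le H$ and $|\gamma'-\bar\gamma'|\le\theta/2$ on $B_1$.

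Say that a curve $g\in\A\sqcup\B$ \emph{shadows} $\gamma\in\C$ if $|g-\gamma|\le H$ at an endpoint of $B_1$ and $|\bar g'-\bar\gamma'|\le\theta$. Two members of $\C$ that are shadowed by $g$ at the same endpoint are crowded there. So $g$ shadows at most two members that are crowded at neither endpoint. Let $\G$ consist of the members of $\C$ that are crowded at neither endpoint and are not shadowed by any member of $\B$. By (c), $\#\G=(1-o(1))\#\C$.

\smallskip
{\bf (2) The test function.} Let $\varphi(x)=\max\{0,1-|x|\}$ and
$$\psi(x)=\varphi(x/h)-\frac hH\varphi(x/H),\qquad\Psi(a,b)=\sum_{\gamma\in\G}\psi(a-\bar\gamma(b)).$$
The function $\psi$ is supported in $[-H,H]$ and has integral zero. For large $n$,
$$\psi(0)\ge\tfrac12,\quad\psi\ge-\tfrac hH,\quad\|\psi\|_1\le2h,\quad\|\psi'\|_\infty\le\tfrac2h,\quad\|\psi'\|_1\le4,\quad\|\psi'\|_2^2\le\tfrac8h .$$
For $b\in B_1$ the function $\Psi(\cdot,b)$ is supported inside $A$, and $|\partial_a\Psi|\le2M/h$ by (a).

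We use twice the following observation. Let $\chi$ be supported in $[-r,r]$ with integral zero, and let $l$ be affine. If $|l|>r$ at both endpoints of $B_1$, then $l(B_1)$ either contains the support of $\chi$ or misses it, so $\int_{B_1}\chi\circ l=0$. In any case $|\int_{B_1}\chi\circ l|\le\|\chi\|_1/|l'|$.

\smallskip
{\bf (3) The pairing with $D$.} Integration in $a$ gives
$$S:=-\iint_{A\times B_1}D\,\partial_a\Psi=\sum_{g\in\A\sqcup\B}c_g\int_{B_1}\Psi(g(b),b)\,db .$$
By \eqref{eq:var} and (c), replacing each $g$ by $\bar g$ changes this sum by $O(MW\beta^3/h)=o(\beta\,\#\C)$. The new sum is
$$\sum_g c_g\sum_{\gamma\in\G}J(g,\gamma),\qquad J(g,\gamma)=\int_{B_1}\psi(\bar g-\bar\gamma).$$
Fix $g$. By the observation, $J(g,\gamma)=0$ unless $|g-\gamma|\le H$ at an endpoint, which happens for at most $2M$ curves $\gamma$. If $g$ does not shadow such a $\gamma$, then $|J(g,\gamma)|\le2h/\theta$. So these terms total at most $4Mh/\theta=4\beta h/H$ in absolute value.

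If $g$ shadows $\gamma\in\G$, then $g\in\A$, so $c_g=1$, and $J(g,\gamma)\ge-\beta h/H$. This happens for at most two curves $\gamma$. Finally $J(\gamma,\gamma)\ge\beta/2$. Altogether,
$$\operatorname{Re}S\ge\tfrac12\beta\,\#\G-6W\beta h/H-o(\beta\,\#\C)\ge\tfrac13\beta\,\#\C .$$

\smallskip
{\bf (4) The norm of the test function.} Let $\chi(x)=\int\psi'(u)\psi'(u+x)\,du$. This function is supported in $[-2H,2H]$ and has integral zero. Also $\|\chi\|_1\le16$ and $\chi(0)\le8/h$. We have
$$\iint_{A\times B_1}(\partial_a\Psi)^2=\sum_{\gamma,g\in\G}\int_{B_1}\chi(\bar\gamma-\bar g).$$
Fix $\gamma$. The term $g=\gamma$ is at most $8\beta/h$. Any other term vanishes unless $|\gamma-g|\le2H$ at an endpoint, and there are at most $2M$ such $g$. Since $\gamma$ is not crowded there, $|\bar\gamma'-\bar g'|\ge2\theta$ for each of them. So they contribute at most $16M/\theta=16\beta/H$. The whole integral is therefore at most $24\beta\,\#\C/h$.

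By the Cauchy--Schwarz inequality,
$$\tfrac13\beta\,\#\C\le|S|\le\|D\|_\infty\,(|A|\beta)^{1/2}\,(24\beta\,\#\C/h)^{1/2},$$
and the proposition follows.
\end{proof}

\section{The obstruction to continuation}\label{sec:no}

We first turn a continuation of $\zeta$ into approximate linear relations among the $N_m$. Let $P$ be a monic polynomial of degree $d\ge1$, and let $0<\kappa<1/2$. For large $n$, let $\ell$ be the largest multiple of $d$ not exceeding $\kappa n$. Let $Q$ be the quotient in the division of $w^{2\ell}$ by $P^{\ell/d}$. The remainder has degree less than $\ell$, so
\begin{equation}\label{eq:Pi}
\Pi_n(w):=w^{n-2\ell}Q(w)P(w)^{\ell/d}=w^n+\sum_{n-2\ell\le m<n-\ell}c_{n,m}w^m .
\end{equation}
Define
$$D_n=N_n+\sum_mc_{n,m}N_m .$$
The gap of length $\ell$ in \eqref{eq:Pi} ensures that the curves with non-positive or complex weights are few.

Suppose that the roots of $P$ lie in $|w|\le3$. For $|w|\le3$,
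$$Q(w)=\frac1{2\pi i}\oint_{|u|=4}\frac{u^{2\ell}\,du}{P(u)^{\ell/d}(u-w)},$$
and $|P(u)|\ge1$ on the contour. Hence
\begin{equation}\label{eq:Q}
|Q(w)|\le4\cdot16^\ell,\qquad|Q(w)P(w)^{\ell/d}|\le4\cdot96^\ell\qquad(|w|\le3).
\end{equation}
By Cauchy's estimates, $\sum_m|c_{n,m}|\le100^{\kappa n}$ for large $n$.

\begin{lem}\label{lem:filter}
Let $1/2<R\le1$ and $\Lambda>1/R$. Suppose that $g(z)=\sum N_mz^m$ extends holomorphically to $\{|z|<R\}\setminus K$, where $K$ is relatively closed and has capacity zero. Then there is a monic $P$, with Gaussian rational coefficients and with roots in $|w|\le3$, such that $|D_n|\le(100^\kappa\Lambda)^n$ for all large $n$.
\end{lem}
\begin{proof}
We use three standard properties of a compact set of capacity zero; see \cite{Ra}. It has zero one-dimensional Hausdorff measure. It does not separate any domain. If it is nonempty, then for each $t>0$ there is a monic polynomial $P$, with roots in the set, such that $|P|<t^{\deg P}$ on the set.

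Since $N_m\le2^m$, we may assume that $K$ misses $|z|<1/2$. Choose $r$ with $\max\{1/2,1/\Lambda\}<r<R$ such that the circle $|z|=r$ misses $K$. Then $K_r=K\cap\{|z|<r\}$ is compact, and its image under $z\mapsto1/z$ has capacity zero. So there is a polynomial $P$ of the required kind with $|P(1/z)|<3^{-2d/\kappa}$ on $K_r$. Choose a cycle $\Gamma$ that surrounds $K_r$ so closely that this inequality and $|1/z|\le3$ hold on $\Gamma$. If $K_r$ is empty, take $P(w)=w$ and omit $\Gamma$. By Cauchy's theorem,
$$D_n=\frac1{2\pi i}\Big(\oint_{|z|=r}-\oint_\Gamma\Big)g(z)\,\Pi_n(1/z)\,\frac{dz}z .$$
By \eqref{eq:Q}, $|\Pi_n(1/z)|\le4\cdot96^\ell r^{-n}$ on the circle. On $\Gamma$ we have $|\Pi_n(1/z)|\le3^n\cdot4\cdot16^\ell\cdot3^{-2\ell/\kappa}\le4\cdot16^\ell$ for large $n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
It suffices to prove the theorem with $1/4-5\eps$ in place of $1/4-\eps$. Let $Z\subset\P$ be the set of parameters for which an extension of the stated kind exists. We show that $Z$ is meagre.

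For $p\in Z$ choose rational numbers $\kappa$ and $\Lambda>a^{(1/4-5\eps)\eta}$ with
\begin{equation}\label{eq:choice}
\eps\eta/20\le\kappa\le\eps\eta/15,\qquad\Lambda\le a^{(1/4-4\eps)\eta} .
\end{equation}
Since $z\zeta'/\zeta=\sum N_mz^m$, Lemma \ref{lem:filter} provides $P$ and $n_0$ such that
\begin{equation}\label{eq:small}
|D_n(p)|\le(100^\kappa\Lambda)^n\quad\text{for all }n\ge n_0 .
\end{equation}
There are countably many tuples $(\kappa,\Lambda,P,n_0)$. So it is enough to prove, for each of them, that the set of $p$ satisfying \eqref{eq:choice} and \eqref{eq:small} is nowhere dense.

Suppose that this set is dense in an open set $U$. By continuity, \eqref{eq:choice} holds throughout $U$. Apply Section \ref{sec:curves} to $U$, and keep its notation. Since $\lambda^{14}>100$, we have $100^\kappa\le\lambda^{\eps\eta}$. By \eqref{eq:Nm}, $D_n$ is locally constant on $A\times B$ off finitely many Lipschitz graphs. Thus \eqref{eq:small} gives
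\begin{equation}\label{eq:upper}
\|D_n\|_{L^\infty(A\times B)}\le\lambda^{(1/4-3\eps)\eta n}\quad\text{for }n\ge n_0 .
\end{equation}

Now apply Proposition \ref{prop:disc}. Let $\A$ and $\C$ be the families of curves indexed by $\A_n$ and $\C_n$. Let $\B$ be the disjoint union of the families indexed by $\A_m$, for $n-2\ell\le m<n-\ell$, with weights $c_{n,m}$. Then $D=D_n$ almost everywhere. Take $H,\theta,M$ from \eqref{eq:scales}, and put $h=H\lambda^{-2\eps\eta n}$.

The regularity of the curves was checked in Section \ref{sec:curves}, and assumptions (a) and (b) are Proposition \ref{prop:sep}. By \eqref{eq:Am} and \eqref{eq:margin},
$$\frac{\#\B}{\#\C}\le\lambda^{-\kappa n+O(\eta^2n)},\qquad\frac W{\#\C}\le\lambda^{\eps\eta n+O(\eta^2n)},\qquad\frac{M^3H^2}{h\theta^2}\le\lambda^{-2\eps n+O(\eta n)} .$$
As $\kappa\ge\eps\eta/20$ and $\eta$ is small compared with $\eps$, assumption (c) holds. Therefore
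$$\|D_n\|_{L^\infty(A\times B)}\ge c\,(h\,\#\C_n)^{1/2}=\lambda^{(1/4-2\eps)\eta n+O(\eta^2n)},$$
which contradicts \eqref{eq:upper} for large $n$.

Finally, if $\zeta$ is meromorphic in a disc, then $\zeta'/\zeta$ is holomorphic there off a discrete set. This gives the bound on $R(a,b)$.
\end{proof}

\section{Forbidden words and continuation}\label{sec:yes}

\subsection{The cluster expansion}
We use the cluster method \cite{GJ} in its cyclic form \cite{EZ}. As in \cite{HK,Bu1}, we split off a finite matrix and estimate the rest. Subshifts with few forbidden words were studied for other purposes by Pavlov \cite{Pa}. We begin with a known cancellation property of overlapping intervals; compare \cite{Ge}.

Let $I_0,\dots,I_s$ be intervals of the form $[l,r)$, whose left endpoints and right endpoints both increase strictly. A \emph{chain} is a subsequence in which each member starts no later than the preceding one ends.

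\begin{lem}\label{lem:chain}
The sum of $(-1)^{\#S}$ over all chains $S$ from $I_0$ to $I_s$ has absolute value at most $1$.
\end{lem}
\begin{proof}
Let $f_t$ be this sum for the chains from $I_0$ to $I_t$. Then $f_0=-1$. For $t\ge1$ we have $f_t=-\sum_{u\le i<t}f_i$, for some $u=u(t)\le t$. So each partial sum $f_0+\dots+f_t$ with $t\ge1$ equals an earlier partial sum, possibly the empty one. All partial sums therefore lie in $\{0,-1\}$.
\end{proof}

\begin{prop}\label{prop:cluster}
Let $\F$ be a set of words of length at least $2$, none of which is a proper subword of another. Let $N_n$ count the $n$-periodic sequences that avoid $\F$, and let $E_n$ count the $n$-periodic sequences that contain a word of $\F$ longer than $n$. Suppose that $0<r<1$ and
$$\sum_{w\in\F}|w|\,r^{|w|/2}<\infty,\qquad E_n=O(r^{-n}).$$
Then $\exp(-\sum N_nz^n/n)$ extends holomorphically to $|z|<r$.
\end{prop}
\begin{proof}
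Call a word of $\F$ \emph{long} if its length exceeds $l_0$, where $l_0$ is so large that $q=\sum_{w\text{ long}}|w|r^{|w|/2}<1$. Consider finite lists of pairs $(w_i,d_i)$, with $w_i$ long and $1\le d_i\le|w_i|$. The number of lists with $\sum|w_i|\le2m$ is at most $r^{-m}/(1-q)$.

A minimal cover by intervals covers each position at most twice. Recording the words of a minimal cover, and the offsets between them, gives two bounds.
\begin{enumerate}[(i)]
\item There are $O(r^{-m})$ words of length $m$ that are covered by long subwords.
\item There are $O(nr^{-n})$ sequences of period $n$ that are covered by long subwords of length at most $n$. Here one takes a minimal cover among those invariant under translation by $n$.
\end{enumerate}

By inclusion and exclusion, $N_n$ is a signed count of pairs $(\om,S)$. Here $\om$ is $n$-periodic, $S$ is a set of occurrences of words of $\F$ in $\om$ that is invariant under translation by $n$, and each translation class in $S$ contributes a factor $-1$. The \emph{pieces} of $(\om,S)$ are the members of $S$ and the single letters not covered by $S$. Their left and right endpoints increase together.

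Form a graph whose vertices are the two letters and the words of $\F$. Draw an edge $u\to v$ of length $d$ if $d=|u|$. Draw one also if $u,v\in\F$, $1\le d<|u|$, and the last $|u|-d$ letters of $u$ form a proper prefix of $v$. Give an edge the sign $-1$ if $u\in\F$, and $+1$ otherwise. Listing the pieces identifies the pairs $(\om,S)$ with the two-sided paths in this graph, laid out along $\Z$, that are invariant under translation by $n$.

Let $V$ be the finite set of vertices that are not long words. Write $N_n=N_n'+N_n''$, where $N_n'$ is the contribution of the paths that visit $V$. For $u,v\in V$, let $G_{uv}(z)$ be the signed generating series, by length, of the paths from $u$ to $v$ whose intermediate vertices are all long. Cutting a periodic path at its visits to $V$ gives the identity of formal series
$$\sum_n\frac{N_n'}nz^n=\sum_m\frac{\tr G(z)^m}m=-\log\det(\mathrm{Id}-G(z)).$$

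To bound the coefficient of $z^d$ in $G_{uv}$, for $d>l_0$, group the paths by the word $y$ of length $d+|v|$ that they spell. For fixed $y$ they are the chains from the prefix $u$ to the suffix $v$, through the long subwords of $y$ that touch neither end. By Lemma \ref{lem:chain}, each $y$ contributes at most $1$ in absolute value. It contributes only if, apart from at most $l_0$ letters at each end, it is covered by long subwords. By (i) the coefficient is $O(r^{-d})$. Hence $G$ is holomorphic in $|z|<r$.

In $N_n''$ the set $S$ consists of long words and covers $\Z$. Fix $\om$, and fix the first member $J$ of $S$ that starts at a nonnegative position. There are at most $n$ choices of $J$. The possible sets $S$ correspond to the chains from $J$ to $J+n$, through the long occurrences that start after $J$ starts and before $n$. By Lemma \ref{lem:chain}, $\om$ contributes at most $n$ in absolute value. By (ii) and the bound on $E_n$, we get $N_n''=O(n^2r^{-n})$. Thus
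$$\exp\Big(-\sum_n\frac{N_n}nz^n\Big)=\det(\mathrm{Id}-G(z))\,\exp\Big(-\sum_n\frac{N_n''}nz^n\Big)$$
is holomorphic in $|z|<r$.
\end{proof}

\subsection{Forbidden words of a Lozi map}
Fix a regular $p=(a,b)\in\P$. Put $t=a-|b|$ and $j_k=\lceil\eta k\rceil$, so that $|b|^{j_k}\le a^{-k}$. A \emph{word of level} $k\ge1$ is a word indexed by $[-j_k,k]$; its length determines its level. By Lemma \ref{lem:factor}, $F(\cdot;p)$ varies by at most $16t^{-k}$ on the cylinder of such a word. Call the word \emph{negative} if $F<0$ on its cylinder.

Let $\F$ be the set of negative words that have no negative proper subword. By continuity of $F$, the subshift that avoids $\F$ is $\Sigma_p$. Let $\N_k$ be the set of words of level $k$ that have no negative proper subword, and on whose cylinder $|F|\le32t^{-k}$.

If $w\in\F$ has level $k\ge2$, then
\begin{equation}\label{eq:restrict}
\text{the restriction of $w$ to any level $k'\le k$ belongs to $\N_{k'}$.}
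\end{equation}
Indeed, for $k'<k$ the restriction is not negative, so $F$ takes both negative and nonnegative values on its cylinder. The case $k'=k$ follows from the case $k'=k-1$.

\begin{lem}\label{lem:Nk}
For large $k$ we have $\#\N_k\le a^{\eta k+O(\eta^2k)}$.
\end{lem}
\begin{proof}
We first claim that there is $\delta>0$ with the following property. If $k$ is large and $\om$ has no negative subword in $[1,k]$, then $\om_ix_i(\om;p)\le\delta$ for at most $\eta^2k$ indices $i\in[1,k]$.

Otherwise a limit of empirical measures gives a shift-invariant probability on $\Sigma_p$ for which $\{x_0=0\}$ has positive measure. Its image is an $L_{a,b}$-invariant probability that charges the $y$-axis. Almost every point of the axis returns to it. Only countably many points do so: if $x_0=0$ and the signs of $x_1,\dots,x_{m-1}$ are given, then $x_m$ is an affine function of $x_1$ with slope $\rho_1\cdots\rho_{m-1}\ne0$. So the measure has an atom on the axis. An atom is periodic, which contradicts regularity and proves the claim.

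By compactness, the words with no negative subword have the same exponential growth rate as the words of $\Sigma_p$. So by Lemma \ref{lem:count}(1) there are at most $a^{\eta k+O(\eta^2k)}$ choices for the symbols on $[-j_k,0]$. Fix these symbols, and extend all words of $\N_k$ that carry them by $+$ on both sides.

Suppose that two of the resulting sequences, $\om$ and $\tom$, first differ at a position $i\le(1-\eta^2)k$. Then $\Delta^-=0$, so $|\Delta^+|\le64t^{-k}$. By Lemma \ref{lem:factor},
$$|\xi_i-\tilde\xi_i|\le64t^{-k}(a+|b|)^{(1-\eta^2)k}.$$
This tends to $0$ as $k\to\infty$, because $|b|$ is small compared with $\eta^2$. Also $|x_0|,|\tilde x_0|\le128t^{-k}$. Hence $|x_i-\tilde x_i|\le\delta/2$ for large $k$.

Moreover $\tom_i\tilde x_i>-\delta/2$. Otherwise, by \eqref{eq:sign}, a window of bounded length around $i$ would be a negative proper subword of a word in $\N_k$. Since $\om_i=-\tom_i$, we conclude that $\om_ix_i<\delta$.

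By the claim, each branch in the binary tree formed by these words passes through at most $2\eta^2k+1$ branching nodes. So the tree has at most $2^{2\eta^2k+1}$ leaves, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Let $r=a^{-(2+\eps)\eta}$. A word of level $k$ has length between $k$ and $3k$. So \eqref{eq:restrict} and Lemma \ref{lem:Nk} give $\sum_{w\in\F}|w|r^{|w|/2}<\infty$, once $\eta$ is small compared with $\eps$.

Suppose that an $n$-periodic sequence contains a word of $\F$ longer than $n$. Restrict that word to the lowest level $k'$ at which its length is at least $n$. Then $k'\le n$, the restriction lies in $\N_{k'}$, and it determines the sequence up to a shift. Thus $E_n\le na^{\eta n+O(\eta^2n)}=O(r^{-n})$.

Since $p$ is regular, $N_n(p)$ is the number of $n$-periodic sequences in $\Sigma_p$. Proposition \ref{prop:cluster} completes the proof.
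\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The regular parameters form a residual set by Lemma \ref{lem:mono}, so the bounds on $R$ follow from Theorems \ref{thm:no} and \ref{thm:yes}. Apply Theorem \ref{thm:yes} with $\eps/2$, and integrate $z^{-n}\zeta'/\zeta$ over a circle slightly larger than $|z|=a^{-(2+\eps)\eta}$ that avoids the zeros of $1/\zeta$. This gives the expansion of $N_n$, in which the $\lambda_i$ are the reciprocals of the zeros inside the circle. If a linear recurrence sequence approximated $N_n$ with error $O(a^{(1/4-\eps)\eta n})$, then $\zeta'/\zeta$ would be meromorphic in the disc of Theorem \ref{thm:no}.
\end{proof}

\section{Typical parameters and the H\'enon maps}\label{sec:henon}

Three questions are not settled here. The first is the exact constant in Corollary \ref{cor:main}, and whether the circle $|z|=R(a,b)$ is a natural boundary.

The second is whether $R(a,b)<1$ for Lebesgue almost every $(a,b)\in\P$. Proposition \ref{prop:disc} shows that $D_n$ is large somewhere in every open set, but not that it is large on a definite proportion of it.

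The third is the analogue of Theorem \ref{thm:no} for the real H\'enon family. Section \ref{sec:disc} uses that all curves of the top period have positive weight, and that the variation of their slopes is uniformly bounded. H\'enon maps both create and destroy periodic orbits near homoclinic tangencies \cite{KKY}, so our argument does not apply to them.

\end{document}
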